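\documentclass[12pt,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand*{\Freiman}{Fre\u{\i}man\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rsum}{\mathbin{\hat{+}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inner}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[The independence number of random Cayley graphs]{On the independence number of random Cayley graphs via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Given a $p$-random set $A \subseteq \Z_n$, let $\Gamma_p$ be the graph on $\Z_n$ in which distinct $x$ and $y$ are adjacent when $x + y \in A$.
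  Campos, Dahia and Marciano showed that, for $n$ prime and $p \ge (\log n)^{-1/80}$, with high probability
  $$\alpha(\Gamma_p) = \big(2 + o(1)\big) \log_{\frac{1}{1 - p}} n.$$
  We give a short, self-contained proof, which works for all $n$ and for $p \gg (\log \log n)^2 / \log n$.
  It uses neither \Freiman's theorem nor an isoperimetric inequality, and it does not separate sets according to their doubling.

  The main tool is a robust form of \Freiman's lemma, which we deduce in a few lines from Bessel's inequality.
\end{abstract}

\maketitle

\section{Introduction}

For $A \subseteq \Z_n$, the Cayley sum graph $\Gamma_A$ is obtained by joining each pair of distinct elements of $\Z_n$ whose sum lies in $A$.
We write $\Gamma_p$ for this graph when $A$ is $p$-random, meaning that it contains each element independently with probability $p$.
A conjecture of Alon~\cite{Alo07} and a question of Green~\cite{Gre05} both suggest comparing the independence number of $\Gamma_p$ with that of $G(n, p)$.

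For $p = 1/2$, Green~\cite{Gre05} showed that the two have the same order, and Green and Morris~\cite{GM16} proved that they agree asymptotically when $n$ is prime.
Campos, Dahia and Marciano~\cite{CDM24} extended the latter result to $p \ge (\log n)^{-1/80}$, and Nenadov~\cite{Nen25} refined their argument to reach $p \ge (\log n)^{-1/3 + o(1)}$.
The purpose of this paper is to give a much simpler proof of the theorem of Campos, Dahia and Marciano, in the following stronger form.

\begin{thm}\label{stmt:main}
  Let $p = p(n)$ satisfy $p \gg (\log \log n)^2 / \log n$ and $1 - p \ge n^{-o(1)}$.
  Then, with high probability as $n \to \infty$,
  \begin{equation}\label{eq:main}
    \alpha(\Gamma_p) = \big(2 + o(1)\big) \log_{\frac{1}{1 - p}} n.
  \end{equation}
\end{thm}

Here $a \gg b$ means that $a / b \to \infty$, and $n$ need not be prime.
The condition on $1 - p$ says only that the right-hand side of \eqref{eq:main} tends to infinity.\footnote{Some such condition is implicit in \cite{CDM24}, where the lower bound is proved for $p \le 1/2$. If $1 - p = n^{-3}$, for instance, then $\alpha(\Gamma_p) = 1$ with high probability, whereas \eqref{eq:main} would give $2/3 + o(1)$.}
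The wider range of $p$ is a by-product, and we do not claim it as a record: according to~\cite{DMS26}, Alon and Pham have announced that the exponent of $\log n$ can be lowered to $-2 + o(1)$.

The difficulty lies in the upper bound.
A set $X$ is independent precisely when $A$ avoids the restricted sumset
\begin{equation*}
  X \rsum X = \{x + y : x, y \in X, \, x \neq y\},
\end{equation*}
and there are too many sets with small sumset for a direct union bound.
The idea of~\cite{CDM24}, which we keep, is to take the union bound over \emph{fingerprints}: subsets $F \subseteq X$ that are cheap to describe and have a large restricted sumset.

The proofs in \cite{CDM24, Nen25} treat three ranges of $|X + X| / |X|$ separately.
The highest needs the isoperimetric argument of~\cite{GM16}, and the middle one needs the estimates of~\cite{Gre05}.
In the lowest, fingerprints are counted by means of a quantitative form of \Freiman's theorem and a discrete John theorem.
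Their sumsets are shown to be large using two versions of \Freiman's lemma via few translates, one due to Jing and Mudgal~\cite{JM23} and the other being the main technical result of~\cite{CDM24}.
We need none of these results.

Our main tool instead concerns the following notion of dimension.
For a finite non-empty subset $X$ of an Abelian group and an integer $h \ge 2$, let $\Hom_h(X)$ be the vector space of real-valued \Freiman homomorphisms of order $h$.
These are the functions $f : X \to \R$ such that
\begin{equation*}
  a_1 + \cdots + a_h = b_1 + \cdots + b_h \quad \text{implies} \quad f(a_1) + \cdots + f(a_h) = f(b_1) + \cdots + f(b_h)
\end{equation*}
for all $a_i, b_i \in X$, not necessarily distinct.
Set $r_h(X) = \dim \Hom_h(X)$.
Constant functions are homomorphisms, so $1 \le r_h(X) \le |X|$.

\begin{thm}\label{stmt:supsat}
  Let $X \neq \emptyset$ and $S$ be finite subsets of an Abelian group.
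  If $|(x + X) \setminus S| \le \Delta$ for every $x \in X$, then
  \begin{equation*}
    |S| \ge r_2(X) \left( \frac{|X|}{2} - \Delta \right).
  \end{equation*}
\end{thm}

When $X \subseteq \R^d$ lies in no affine hyperplane, the affine functions show that $r_2(X) \ge d + 1$.
The case $\Delta = 0$ then gives $|X + X| \ge (d + 1)|X|/2$, the familiar consequence of \Freiman's lemma~\cite{Fre73}.
Theorem~\ref{stmt:supsat} takes the place of the supersaturation result \cite[Theorem~2.2]{CDM24}, and its factor $1/2$ is the source of the constant $2$ in \eqref{eq:main}.

Several other robust forms of \Freiman's lemma are known.
Dvir, Saraf and Wigderson~\cite{DSW14} obtained one by linear algebra, from rank bounds for design matrices.
More recently, Campos, Dahia and Marciano~\cite{CDM26} gained a factor of $2$ in their supersaturation result, under stronger hypotheses, by using the weak polynomial \Freiman--Ruzsa theorem.
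Mudgal, Schildkraut and Zakharov~\cite{MSZ26} proved a version for additive energy.
One of their proofs, which they attribute to GPT-6 Astra, starts by normalising the set, a step similar in spirit to our choice of an orthonormal basis of $\Hom_2(X)$.

In Section~\ref{sec:overview}, we explain the strategy and construct the fingerprints assuming Theorem~\ref{stmt:supsat}, whose proof is in Section~\ref{sec:supsat}.
The two halves of Theorem~\ref{stmt:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:remarks} discusses the limits of the argument.

\section{Overview of the proof}\label{sec:overview}

From now on we write $L = \log_{\frac{1}{1 - p}} n$, so that $(1 - p)^L = 1/n$.
We wish to rule out independent sets of size $k$, where $k$ is slightly larger than $2L$.

We will count fingerprints directly, without placing them in a progression.
Linear algebra shows that at most $t^{O(t)} n^r$ sets $F \subseteq \Z_n$ have $|F| = t$ and $r_6(F) = r$ (see Lemma~\ref{stmt:count}).
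Each is independent with probability $(1 - p)^{|F \rsum F|}$.
A fingerprint therefore needs a little more than $L$ sums per dimension to pay for the factor $n^r$, and of order $(\log k) / p$ sums per element to pay for the factor $t^{O(t)}$.
Every $k$-set, whatever its doubling, contains such a fingerprint.

\begin{thm}\label{stmt:fingerprints}
  Let $0 < \eps < 1/4$, and let $k$ be sufficiently large in terms of $\eps$.
  Every set $X$ of $k$ elements of an Abelian group has a non-empty subset $F$ such that
  \begin{equation}\label{eq:fingerprint}
    |F \rsum F| \ge \frac{\eps \sqrt{k}}{5} \, |F| \qquad \text{and} \qquad |F \rsum F| \ge \left( \frac{1}{2} - 2\eps \right) k \, r_6(F).
  \end{equation}
\end{thm}

The proof makes two extremal choices.
The first selects a large $Y \subseteq X$ whose dimension cannot drop much when a few elements are deleted.
This is the robust \Freiman dimension of~\cite{CDM24}, in the multiplicative form used by Nenadov~\cite{Nen25}.
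The second selects $F \subseteq Y$ with as many sums as possible, subject to a fixed charge per element.
It replaces the random and greedy constructions of~\cite{CDM24, Nen25}; for bounded doubling, subsets of this kind were found earlier by Bollob\'as, Leader and Tiba~\cite{BLT22}.
In the last step we control $Y$ through relations of order $6$ in the subset $F$, an idea that goes back to Green~\cite{Gre05}.

\begin{proof}[Proof of Theorem~\ref{stmt:fingerprints} assuming Theorem~\ref{stmt:supsat}]
  In this proof, $o(1)$ refers to $k \to \infty$ with $\eps$ fixed.
  Put $\lambda = \eps \sqrt{k} / 5$, and choose
  \begin{enumerate}
    \item[(a)] a non-empty $Y \subseteq X$ that minimises $\log r_2(Y) - k^{-2/3} |Y|$, and then
    \item[(b)] a set $F \subseteq Y$ that maximises $|F \rsum F| - \lambda |F|$.
  \end{enumerate}
  Write $S = F \rsum F$.
  Comparing $Y$ with $X$ gives $|Y| \ge k - k^{2/3} \log k$.
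  Comparing $F$ with the empty set gives $|S| \ge \lambda |F|$, which is the first inequality in \eqref{eq:fingerprint}.
  Comparing $F$ with $F \cup U$ gives
  \begin{equation}\label{eq:maximal}
    \big| \big( (F \cup U) \rsum (F \cup U) \big) \setminus S \big| \le \lambda |U| \qquad \text{for every } U \subseteq Y.
  \end{equation}

  We first claim that the set
  \begin{equation*}
    B = \big\{ x \in Y : |(x + Y) \setminus S| > \eps k \big\}
  \end{equation*}
  has fewer than $\sqrt{k}$ elements.
  Otherwise, fix $T \subseteq B$ of size $\ell = \lceil \sqrt{k} \rceil$, and let $R$ be a $(1/\ell)$-random subset of $Y \setminus T$.
  Let $\rho(s)$ be the number of $y \in Y \setminus T$ with $s - y \in T$.
  Since $\rho(s) \le \ell$, and $1 - e^{-u} \ge u/2$ for $0 \le u \le 1$, we have
  \begin{equation*}
    \pr(s \in T + R) = 1 - (1 - 1/\ell)^{\rho(s)} \ge \frac{\rho(s)}{2 \ell}.
  \end{equation*}
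  Moreover, $\sum_{s \notin S} \rho(s) \ge \ell (\eps k - \ell)$ because $T \subseteq B$.
  As $T$ and $R$ are disjoint, applying \eqref{eq:maximal} to $U = T \cup R$ yields
  \begin{equation*}
    \frac{\eps k - \ell}{2} \le \E \big| (T + R) \setminus S \big| \le \lambda \left( \ell + \frac{k}{\ell} \right) = \left( \frac{2}{5} + o(1) \right) \eps k.
  \end{equation*}
  This is false for large $k$, which proves the claim.

  The set $Y' = Y \setminus B$ therefore has size $(1 - o(1))k$, and by (a) it satisfies
  \begin{equation*}
    r_2(Y') \ge \exp\big( {-k^{-2/3} |B|} \big) \, r_2(Y) = \big(1 - o(1)\big) \, r_2(Y).
  \end{equation*}
  By the definition of $B$, Theorem~\ref{stmt:supsat} applies to $Y'$ with $\Delta = \eps k$, and gives
  \begin{equation}\label{eq:S-large}
    |S| \ge r_2(Y') \left( \frac{|Y'|}{2} - \eps k \right) \ge \left( \frac{1}{2} - 2\eps \right) k \, r_2(Y).
  \end{equation}
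  In particular, $F$ is non-empty, and it only remains to check that $r_6(F) \le r_2(Y)$.

  From $\lambda |F| \le |S| < |F|^2$ we get $|F| > \lambda$.
  Hence, for each $y \in Y \setminus F$, the case $U = \{y\}$ of \eqref{eq:maximal} shows that $y + F$ meets $S$.
  We may thus fix, for every $y \in Y$, a representation
  \begin{equation*}
    y = a_y + b_y - c_y \qquad \text{with } a_y, b_y, c_y \in F,
  \end{equation*}
  taking $a_y = b_y = c_y = y$ when $y \in F$.
  Extend each $f \in \Hom_6(F)$ to $Y$ by setting $f(y) = f(a_y) + f(b_y) - f(c_y)$.
  A relation $w + x = y + z$ in $Y$ can be rewritten as
  \begin{equation*}
    a_w + b_w + a_x + b_x + c_y + c_z = a_y + b_y + a_z + b_z + c_w + c_x,
  \end{equation*}
  which $f$ respects, so $f(w) + f(x) = f(y) + f(z)$.
  Extension is therefore an injective linear map from $\Hom_6(F)$ to $\Hom_2(Y)$.
  Thus $r_6(F) \le r_2(Y)$, and \eqref{eq:S-large} gives the second inequality in \eqref{eq:fingerprint}.
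\end{proof}

\section{The supersaturation result}\label{sec:supsat}

To prove Theorem~\ref{stmt:supsat}, we attach a unit vector to each element of $S$, and show that every homomorphism has large total correlation with these vectors.
The reason is that the average of a homomorphism $f$ over the summands of $x + y$ is exactly $(f(x) + f(y))/2$.
The same symmetry gives the extremal functions for the maximal correlation between a sum of independent, identically distributed variables and one of its terms~\cite{DKS01}.

\begin{proof}[Proof of Theorem~\ref{stmt:supsat}]
  We may assume that $S \subseteq X + X$.
  Give $\R^X$ the standard inner product.
  For $s \in S$, let $X_s = X \cap (s - X)$, and consider the unit vector $u_s = |X_s|^{-1/2} \, \mathbf{1}_{X_s}$.

  Let $f \in \Hom_2(X)$ have norm $1$.
  The quantity $f(x) + f(s - x)$ takes the same value, say $g(s)$, for all $x \in X_s$.
  Since $x \mapsto s - x$ permutes $X_s$, we have $2 \sum_{x \in X_s} f(x) = |X_s| \, g(s)$, and so
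  \begin{equation}\label{eq:identity}
    4 \inner{f, u_s}^2 = |X_s| \, g(s)^2 = \sum_{x + y = s} \big( f(x) + f(y) \big)^2.
  \end{equation}
  Here and below, $(x, y)$ ranges over ordered pairs in $X^2$.
  The sum over all pairs is
  \begin{equation*}
    \sum_{x, y} \big( f(x) + f(y) \big)^2 = 2|X| + 2 \Big( \sum_{x} f(x) \Big)^2 \ge 2|X|,
  \end{equation*}
  while the pairs whose sum is outside $S$ contribute at most
  \begin{equation*}
    \sum_{x + y \notin S} 2 \big( f(x)^2 + f(y)^2 \big) = 4 \sum_{x} f(x)^2 \, \big| (x + X) \setminus S \big| \le 4 \Delta.
  \end{equation*}
  Summing \eqref{eq:identity} over $s \in S$, we obtain $\sum_{s \in S} \inner{f, u_s}^2 \ge |X|/2 - \Delta$.

  Now let $f_1, \ldots, f_r$ be an orthonormal basis of $\Hom_2(X)$.
  By Bessel's inequality,
  \begin{equation*}
    |S| = \sum_{s \in S} \|u_s\|^2 \ge \sum_{i = 1}^r \sum_{s \in S} \inner{f_i, u_s}^2 \ge r \left( \frac{|X|}{2} - \Delta \right). \qedhere
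  \end{equation*}
\end{proof}

\section{An upper bound for the independence number}\label{sec:upper}

We now prove an upper bound that is valid at every density.

\begin{thm}\label{stmt:upper}
  For every $\delta > 0$ there is $C > 0$ such that, for any $p = p(n) \in (0, 1)$, with high probability
  \begin{equation}\label{eq:upper}
    \alpha(\Gamma_p) \le \max \Big\{ (2 + \delta) L, \; C p^{-2} \big( \log (2/p) \big)^2 \Big\}.
  \end{equation}
\end{thm}

This implies the upper bound in Theorem~\ref{stmt:main}, because under its hypotheses the second term of the maximum is $o(L)$.
Indeed, for $p \ge 1/2$ that term is bounded, while $L \to \infty$.
For $p \le 1/2$ we have $L \ge (\log n) / (2p)$, so the ratio of that term to $L$ is $O\big( (\log \log n)^2 / (p \log n) \big) = o(1)$.

The one missing ingredient is a count of the fingerprints.
Following Green~\cite{Gre05}, we describe a set by a basis for the linear relations that it satisfies.
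Relations that are independent over $\R$ may become dependent modulo $n$, but a determinant bounds the number of extra solutions that this creates.
Determinant estimates play a similar role in the rectification arguments of Bilu, Lev and Ruzsa~\cite{BLR98}.

\begin{lem}\label{stmt:count}
  For all positive integers $n$, $t$ and $r$, at most $(12 \, t^{12})^t \, n^r$ sets $F \subseteq \Z_n$ satisfy $|F| = t$ and $r_6(F) = r$.
\end{lem}

\begin{proof}
  Let $e_1, \ldots, e_t$ be the standard basis of $\R^t$, and let $\cV$ be the set of vectors of the form
  $$e_{i_1} + \cdots + e_{i_6} - e_{j_1} - \cdots - e_{j_6},$$
  so that $|\cV| \le t^{12}$.
  Given $F$ as in the statement, list its elements as a vector $x \in \Z_n^t$.
  By definition, $\Hom_6(F)$ is the orthogonal complement in $\R^t$ of $\{v \in \cV : v \cdot x = 0 \text{ in } \Z_n\}$, so this set contains $t - r$ linearly independent vectors.
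  Complete them to a basis of $\R^t$ with $r$ of the vectors $e_i$, and take this basis as the rows of a non-singular integer matrix $M$.
  Then $Mx \in \{0\}^{t - r} \times \Z_n^r$.

  There are at most $t^{12 t}$ possibilities for $M$, and $n^r$ for $Mx$.
  Once both are fixed, $x$ lies in a given coset of the kernel of $M : \Z_n^t \to \Z_n^t$.
  This kernel has the same size as the cokernel $\Z_n^t / M \Z_n^t$, which is a quotient of $\Z^t / M \Z^t$.
  The latter group has order $|\det M|$, and $|\det M| \le 12^t$ by Hadamard's inequality, since every row of $M$ has length at most $12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stmt:upper}]
  Choose $\eps > 0$ with $(1/2 - 3\eps)(2 + \delta) \ge 1 + \eps$, and let $k$ be the right-hand side of \eqref{eq:upper}, rounded up.
  If $C$ is large enough, then $k \ge 12$, Theorem~\ref{stmt:fingerprints} applies, and
  \begin{equation}\label{eq:k-large}
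    \eps^2 p \sqrt{k} / 5 \ge 14 \log k.
  \end{equation}
  To see \eqref{eq:k-large}, write $k = D p^{-2} (\log (2/p))^2$ with $D \ge C$, and note that $p \sqrt{k} = \sqrt{D} \log (2/p)$, whereas $\log k \le \log D + 4 \log (2/p)$.

  Let $\cF$ consist of the non-empty sets $F \subseteq \Z_n$ of size at most $k$ that satisfy \eqref{eq:fingerprint}.
  If $F \in \cF$ has $|F| = t$ and $r_6(F) = r$, then averaging the two bounds in \eqref{eq:fingerprint}, with weights $\eps$ and $1 - \eps$, gives
  \begin{equation*}
    |F \rsum F| \ge \frac{\eps^2 \sqrt{k}}{5} \, t + \left( \frac{1}{2} - 3\eps \right) k r \ge \frac{14 \, t \log k}{p} + (1 + \eps) L r.
  \end{equation*}
  Hence $F$ is independent with probability $(1 - p)^{|F \rsum F|} \le k^{-14 t} n^{-(1 + \eps) r}$.
  By Lemma~\ref{stmt:count}, at most $k^{13 t} n^r$ members of $\cF$ have these values of $t$ and $r$.
  By Theorem~\ref{stmt:fingerprints}, every independent $k$-set contains a member of $\cF$, which is then also independent.
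  Therefore
  \begin{equation*}
    \pr\big( \alpha(\Gamma_p) \ge k \big) \le \sum_{t \ge 1} \sum_{r \ge 1} k^{-t} n^{-\eps r} \le \frac{1}{n^\eps - 1} \to 0. \qedhere
  \end{equation*}
\end{proof}

\section{The lower bound}\label{sec:lower}

The next result completes the proof of Theorem~\ref{stmt:main}.

\begin{thm}\label{stmt:lower}
  If $\min\{p, 1 - p\} \ge n^{-o(1)}$, then $\alpha(\Gamma_p) \ge (2 - o(1)) L$ with high probability.
\end{thm}

The argument is the second moment computation over sets with distinct pairwise sums from \cite[Section~9]{CDM24}.
We shorten it by grouping the terms according to the maximum degree of an auxiliary graph, rather than according to its maximal independent sets.

\begin{proof}
  Fix $0 < \delta < 1$ and let $k = \lfloor (2 - 2\delta) L \rfloor$.
  The hypotheses give $L \to \infty$ and $k = n^{o(1)}$, and it suffices to find an independent $k$-set with high probability.

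  Let $\cZ$ be the set of $x \in \Z_n^k$ with distinct coordinates such that $\Sigma(x) = \{x_i + x_j : i < j\}$ has $\binom{k}{2}$ elements.
  A vector outside $\cZ$ satisfies an equation $x_a = x_b$ or $x_a + x_b = x_c + x_d$ with distinct indices.
  There are at most $k^4$ such equations, each with $n^{k - 1}$ solutions, so $|\cZ| = (1 - o(1)) n^k$.
  Let $Z$ count the $x \in \cZ$ with $\Sigma(x) \cap A = \emptyset$.
  Then
  \begin{equation}\label{eq:second-moment}
    \frac{\E[Z^2]}{\E[Z]^2} = \frac{1}{|\cZ|^2} \sum_{x, y \in \cZ} (1 - p)^{-|\Sigma(x) \cap \Sigma(y)|}.
  \end{equation}

  Fix $x \in \cZ$.
  For $y \in \cZ$, let $G_y$ be the graph on $\{1, \ldots, k\}$ in which distinct $i$ and $j$ are adjacent when $y_i + y_j \in \Sigma(x)$.
  It has exactly $|\Sigma(x) \cap \Sigma(y)|$ edges.
  If its maximum degree is $d$, then the corresponding summand in \eqref{eq:second-moment} is at most $(1 - p)^{-k d / 2} \le n^{(1 - \delta) d}$.

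  To specify a vector $y$ for which this maximum degree is $d \ge 1$, choose a vertex $i$ of degree $d$, its $d$ neighbours, and the coordinates of $y$ at the $k - d$ non-neighbours, which include $i$ itself.
  Each remaining coordinate lies in $\Sigma(x) - y_i$.
  This gives at most $k \cdot k^d \cdot n^{k - d} \cdot k^{2d} \le k^{4d} n^{k - d}$ choices, and so
  \begin{equation*}
    \sum_{y \in \cZ} (1 - p)^{-|\Sigma(x) \cap \Sigma(y)|} \le |\cZ| + n^k \sum_{d \ge 1} \big( k^4 n^{-\delta} \big)^d = \big(1 + o(1)\big) |\cZ|.
  \end{equation*}
  By \eqref{eq:second-moment} and the Cauchy--Schwarz inequality, $\pr(Z > 0) \ge \E[Z]^2 / \E[Z^2] = 1 - o(1)$.
  The coordinates of any vector counted by $Z$ form an independent $k$-set.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Campos, Dahia and Marciano \cite[Section~10]{CDM24} identified
\begin{equation*}
  \alpha(\Gamma_p) = O\big( \max\{ p^{-2}, \, p^{-1} \log n \} \big)
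\end{equation*}
as the natural limit of a union bound over fingerprints, and raised the problem of proving it.
Theorem~\ref{stmt:upper} does so up to a factor of $(\log (2/p))^2$ in the first term, a loss that comes from the factor $t^{O(t)}$ in Lemma~\ref{stmt:count}.
Much smaller values of $p$ seem to require a union bound over sets that are not sumsets of fingerprints.
Alon and Pham~\cite{AP25} constructed such sets by Fourier analysis, and used them to prove that $\alpha(\Gamma_p) \le p^{-3/2} (\log n)^{O(1)}$ with high probability.

The proof uses that the group is cyclic only to bound the kernel in Lemma~\ref{stmt:count}.
In a product of $m$ cyclic groups, this kernel has size at most $|\det M|^m \le 12^{m t}$, and the rest of the argument is unchanged once $k \ge 12^m$.
Theorem~\ref{stmt:main} thus holds for all Abelian groups of order $n$ with a bounded number of generators.
Some restriction on the group is needed, since Green~\cite{Gre05} showed that in $\mathbb{F}_2^m$, with $n = 2^m$ and $p = 1/2$, the independence number is typically of order $\log n \log \log n$.

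\end{document}
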